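\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathsf e}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{{\rm T}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\title{Symmetry Classifications of Hyperbolic Vector Equations\\ at Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The hyperbolic systems $U_{tx}=M(U_t)U$ include the $-1$ flows of the vector mKdV and NLS hierarchies, which Anco and Wolf classified by assuming $O(N)$ invariance and a symmetry of lowest weight. We remove the restriction on the weight and keep from $O(N)$ only the reflection $U\to-U$. A nondegenerate system has an odd higher symmetry with invertible, diagonalizable leading matrix, of any order, exactly when $M$ comes from a Jordan triple system. It then has a Lax pair and an infinite hierarchy. Apart from the equations with zero triple product, there are precisely two invariant families for a real vector and five for a complex vector ($N\ge3$).
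\end{abstract}

\section{Introduction}

Classifications of integrable partial differential equations are usually made by asking for a higher symmetry of some fixed low order. Such a test leaves two questions open: whether further equations would appear at higher orders, and whether one symmetry forces a whole hierarchy. For scalar homogeneous polynomial evolution equations of positive weight, Sanders and Wang \cite{SW} answered both by the symbolic method of Gel'fand and Dikii. Systems are harder. One symmetry need not imply a second \cite{BSW}, and results valid at all orders are largely confined to evolution systems with two components \cite{MNW}.

With an arbitrary number of components, the integrability conditions become identities for nonassociative products. Svinolupov \cite{Sv} studied Jordan versions of the Korteweg--de Vries equation and its relatives, and found that Jordan triple systems give integrable modified Korteweg--de Vries (mKdV) systems. Shestakov and Sokolov \cite{SS} proved that every system $U_t=U_{3x}+C(U,U,U_x)$, with $C$ trilinear, that has a homogeneous symmetry $U_{5x}+\cdots$ arises in this way. Hierarchies of mKdV and nonlinear Schr\"odinger (NLS) type had earlier been attached to Hermitian symmetric spaces in \cite{FK,AF}.

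For hyperbolic equations, Anco and Wolf \cite{AW} considered vector analogs of the variant sine-Gordon (SG) equation $u_{tx}=u\sqrt{1-u_t^2}$. Their Theorem~3, obtained by computer algebra, lists $O(N)$-invariant equations with a symmetry of weight $3$ for a real vector, or of weight $2$ for a complex vector. Anco later derived hierarchies for these equations from curve flows \cite{A1,A2}, and constructed SG flows for general Riemannian symmetric spaces \cite{A3} (see also \cite{BPS}). Meshkov and Sokolov \cite{MS} listed the vector hyperbolic equations on a sphere that have integrable third-order symmetries in both characteristic directions. These works either construct examples or fix the order of the symmetry in advance.

This paper gives a classification in the scaling class of \cite[Theorem~3]{AW} with no bound on the order or on the number of components. No rotational invariance, Lagrangian, or underlying Lie algebra is assumed. The main new point is necessity: a single symmetry forces a Jordan triple system, which need not be semisimple. The passage from the triple system back to the hierarchy follows the standard methods of \cite{FK,AF,DS}. All proofs are by hand.

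\section{Classification Results}\label{results}

Let $U(t,x)$ take values in $E=\R^N$, and write $V=U_t$. Assign degree $j+1$ to $U_{jx}$ and degree $0$ to $V$. The homogeneous hyperbolic systems that are polynomial in $U,U_x$ are then
\begin{equation}\label{pde}
U_{tx}=M(U_t)U ,
\end{equation}
where $M$ is a smooth matrix function on a connected open set $\Omega\subset E$. We always assume that \eqref{pde} is \emph{nondegenerate}: no nonzero vector lies in the kernel of every $M(V)$. The individual matrices $M(V)$ may be singular.

A \emph{higher symmetry of weight} $n\ge2$ is a flow $U_\tau=G\neq0$ such that $G$ is a polynomial in $U,U_x,\ldots$, homogeneous of degree $n+1$, with coefficients smooth in $V$, and
\begin{equation}\label{det}
D_xW=M'[W]\,U+MG,\qquad W=D_tG ,
\end{equation}
on solutions of \eqref{pde}. Here $M'[w]$ is the derivative of $M$ in the direction $w$. We will see that $G$ cannot depend on $V$, so that
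\[
G=AU_{nx}+\text{nonlinear terms}
\]
with a constant \emph{leading matrix} $A$. The symmetry is \emph{odd} if $G$ changes sign with $U$. If \eqref{pde} is invariant under $U\to-U$, that is, $-\Omega=\Omega$ and $M(-V)=M(V)$, then every higher symmetry is odd (Lemma~\ref{basic}).

\subsection{Systems of Jordan type}

A \emph{Jordan triple product} on $E$ is a trilinear map with $\{a,b,c\}=\{c,b,a\}$ such that the operators $L(a,b)=\{a,b,\cdot\}$ satisfy
\begin{equation}\label{jordan}
[L(a_1,a_2),L(a_3,a_4)]=L(L(a_1,a_2)a_3,a_4)-L(a_3,L(a_2,a_1)a_4).
\end{equation}
Put
\[
T(a,b)=L(a,b)+L(b,a),\qquad B(a,b)=L(a,b)-L(b,a).
\]
The product is recovered from $T$ by
\begin{equation}\label{recover}
2\{a,b,c\}=T(a,b)c+T(c,b)a-T(a,c)b .
\end{equation}
For $u\in E$ let $X_u$ be the vector field on $\Omega$ with $X_uV=M(V)u$. We say that \eqref{pde} is of \emph{Jordan type} if there is a Jordan triple product for which, at every $V\in\Omega$,
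\begin{align}
M\{a,b,c\}&=\{Ma,b,c\}-\{a,Mb,c\}+\{a,b,Mc\},\label{J1}\\
X_uM&=T(V,u).\label{J2}
\end{align}
By \eqref{J2} and \eqref{recover}, $M$ determines the product.

\begin{theorem}\label{main}
For a system \eqref{pde}, the following are equivalent:
\begin{enumerate}
\item[(a)] it has an odd higher symmetry, of some weight $n\ge2$, whose leading matrix is invertible and diagonalizable over $\C$;
\item[(b)] it is of Jordan type;
\item[(c)] it has an odd higher symmetry $U_\tau=U_{nx}+\cdots$ for every odd $n\ge3$.
\end{enumerate}
In this case it has the Lax pair \eqref{lax}, and the first symmetry in {\rm(c)} is
\begin{equation}\label{mkdv}
U_\tau=U_{3x}-3\{U,U,U_x\}.
\end{equation}
\end{theorem}

The condition on $A$ is often automatic. By Lemma~\ref{basic}, $A$ is nonzero and commutes with every $M(V)$. If these matrices act irreducibly, Schur's lemma puts $A$ in a real division algebra, so $A$ is invertible and diagonalizable over $\C$. Hence \emph{an irreducible reflection-invariant system has a higher symmetry if and only if it is of Jordan type}. The same reasoning applies to a symmetry that is invariant under an irreducible linear group.

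The next theorem finds all odd symmetries, with no assumption on $A$.

\begin{theorem}\label{all}
Let \eqref{pde} be of Jordan type. A matrix $A\ne0$ is the leading matrix of an odd higher symmetry of weight $n$ if and only if it commutes with every $M(V)$ and
\begin{equation}\label{centroid}
A\{a,b,c\}=\{Aa,b,c\}=(-1)^{n+1}\{a,Ab,c\}.
\end{equation}
The symmetry is determined by $n$ and $A$.
\end{theorem}

Where $M$ is invertible, the classification becomes purely algebraic.

\begin{theorem}\label{orbit}
Fix a Jordan triple product, a point $V_0$, and an invertible matrix $M_0$ satisfying \eqref{J1}. A solution of \eqref{J1}--\eqref{J2} with $M(V_0)=M_0$ exists near $V_0$ if and only if
\begin{equation}\label{initial}
[B,M_0]=T(V_0,M_0^{-1}BV_0)\quad\text{for all }B=B(a,b),
\end{equation}
and it is then locally unique. For $V_0=0$, $M_0=I$ the conditions always hold, and the system is
\begin{equation}\label{explicit}
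U_{tx}=U+\{U_t,Z,U\},\qquad Z+\tfrac12\{Z,U_t,Z\}=U_t ,
\end{equation}
where $Z(U_t)$ is the solution near $Z=0$.
\end{theorem}

So the germs with $M(0)=I$ that satisfy (a) correspond one-to-one to the Jordan triple products on $\R^N$.

\subsection{Real vector equations}

A system of Jordan type with zero product will be called of \emph{zero type}. This means $X_uM=0$, so that $M(U_t)$ is independent of $x$ on each solution. Below, $\sprod{\cdot}{\cdot}$ is the bilinear dot product, and $\kappa\neq0$ and $\gamma$ are real constants.

\begin{theorem}\label{real}
Let $N\ge2$, and let $p,q$ be smooth functions of $s=\sprod{U_t}{U_t}$ on an open interval in $s>0$, not both identically zero. The equation $U_{tx}=qU+p\sprod{U}{U_t}U_t$ has an $O(N)$-invariant higher symmetry of some weight if and only if it is one of
\begin{align}
U_{tx}&=qU, & q^2&=\gamma+2\kappa s,\label{R1}\\
U_{tx}&=qU+\kappa q^{-1}\sprod{U}{U_t}U_t, & q^2&=\gamma q+\kappa s,\label{R2}
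\end{align}
or one of the zero type equations $U_{tx}=\gamma U$ and $U_{tx}=\gamma s^{-1}\sprod{U}{U_t}U_t$.
\end{theorem}

Thus higher weights produce no families beyond those met at weight $3$ in \cite{AW}. The members with $\gamma=0$, such as $U_{tx}=|U_t|U$, are limiting cases that the list there omits.

\subsection{Complex vector equations}

Now take $E=\C^N$, regarded as a real vector space, with the group $O(N)\times U(1)$ of real rotations and phase rotations.

\begin{theorem}\label{complex}
Let $N\ge3$. An $O(N)\times U(1)$-invariant system \eqref{pde} has an invariant higher symmetry of some weight if and only if it is of zero type or belongs to one of five families:
\begin{enumerate}
\item[(i)] equation \eqref{R1} for the real vector $(\re U,\operatorname{Im}U)\in\R^{2N}$;
\item[(ii)--(iv)] the equation
\begin{equation}\label{C1}
U_{tx}=UQ+\kappa U_tQ^{-1}U_t^*U,\qquad Q=Q^*,\qquad Q^2=\gamma Q+\kappa U_t^*U_t ,
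\end{equation}
where $*$ is the conjugate transpose and $U$ is read as {\rm(ii)} a real $2N\times1$ matrix, {\rm(iii)} a complex $N\times1$ matrix, or {\rm(iv)} a real $N\times2$ matrix;
\item[(v)] the equation
\begin{equation}\label{C2}
\begin{gathered}
U_{tx}=qU+\kappa q^{-1}\bigl(\sprod{U}{\bar U_t}U_t-\sprod{U}{U_t}\bar U_t\bigr),\qquad q\in\R,\\
\bigl(q^2-\kappa\sprod{U_t}{\bar U_t}\bigr)^2-\kappa^2|\sprod{U_t}{U_t}|^2=\gamma q^2 .
\end{gathered}
\end{equation}
\end{enumerate}
The formulas are understood on an open dense subset of $\Omega$, with $\gamma$ locally constant. Up to a real factor, each of the five families has exactly one invariant higher symmetry of each odd weight. Families {\rm(iii)} and {\rm(v)} also have exactly one of each even weight, and the others have none.
\end{theorem}

Families (iii) and (v) contain the two NLS $-1$ flows of \cite{AW}. Family (iv) is a matrix SG equation. It is not $O(2N)$-invariant and has no invariant symmetry of weight $2$, so neither test in \cite[Theorem~3]{AW} detects it.

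\section{Analysis of the Symmetry Conditions}\label{necessity}

Here we prove that (a) implies (b) in Theorem~\ref{main}. We treat \eqref{pde} as a nonlocal evolution equation and pass to symbols, in the spirit of \cite{SW,MN}. The divisibility arguments of \cite{SW} are replaced by a study of poles along a single line.

\subsection{Reducing the Ansatz}

First we show that a higher symmetry does not involve $V$. The coefficient of $V_t$ in \eqref{det} gives $D_xG_V=[\Pi,G_V]$, where $G_V=\partial G/\partial V$ and $\Pi w=M'[w]U$. Suppose $U_{jx}$, $j\ge0$, is the highest derivative present in $G_V$. Then the left side contains $U_{(j+1)x}$ and the right side does not. So $G_V$ contains no $U_{jx}$. Since it has positive degree, it vanishes.

\subsection{Passing to Symbols}

Fix $v\in\Omega$ and substitute $U=\sum_i\varepsilon_ie^{k_ix}u_i$, where $u_i\in E$, $k_i>0$, and the $\varepsilon_i$ are commuting parameters with $\varepsilon_i^2=0$. Let $K$ be the solution of $V_x=M(V)U$ that tends to $v$ as $x\to-\infty$. It is a finite sum of exponentials.

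Write $k=k_1+\dots+k_m$ and $k_{ij}=k_i+k_j$. Denote by $G_m$ and $K_m$ the coefficients of $\varepsilon_1\cdots\varepsilon_me^{kx}$ in $G$ and $K$. They are multilinear in $u_1,\ldots,u_m$ and symmetric under permutations of the pairs $(u_i,k_i)$. The symbol $G_m$ is a homogeneous polynomial of degree $n+1-m$ in the $k_i$, with $G_1=k_1^nAu_1$. Iterated integration gives
\begin{equation}\label{Km}
K_m=\sum_{\pi\in S_m}\frac{X_{u_{\pi1}}\cdots X_{u_{\pi m}}V\big|_{V=v}}{k_{\pi1}(k_{\pi1}+k_{\pi2})\cdots(k_{\pi1}+\dots+k_{\pi m})}.
\end{equation}

Let $G'$ and $K'$ denote linearizations with respect to $U$. On $V=K$ we have $W=G'[K]$. The function $K'[G]$ solves the same linear differential equation \eqref{det} as $W$ does. Both tend to $0$ as $x\to-\infty$, because $A\partial_x^nv=0$. Hence
\begin{equation}\label{comm}
G'[K]=K'[G].
\end{equation}
The coefficients of \eqref{comm} are rational identities, so we now allow complex $k_i$ and $u_i$. On multilinear maps $\varphi$ define
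\[
\Lambda_M\varphi=\sum_ik_i^{-1}\varphi(\ldots,Mu_i,\ldots)-k^{-1}M\varphi,\qquad
\Delta\varphi=k^nA\varphi-\sum_ik_i^n\varphi(\ldots,Au_i,\ldots),
\]
where $M$ ranges over the values $M(v)$.

\begin{lemma}\label{key}
Let $k_i(s)$ be holomorphic near $s=0$, with all $k_i(0)\ne0$, $k(0)=0$ and $k\not\equiv0$. If $\varphi(s)$ is meromorphic and $\Lambda_M\varphi=0$ for all $M$, then $\varphi=0$. In particular, for $m\ge2$, no nonzero rational function $\varphi$ of $k_1,\ldots,k_m$ is annihilated by every $\Lambda_M$.
\end{lemma}

\begin{proof}
If $\varphi\ne0$, multiply it by a power of $s$ so that $\varphi(0)$ is finite and nonzero. Setting $s=0$ in $k\Lambda_M\varphi=0$ gives $M\varphi(0)=0$ for all $M$, which contradicts nondegeneracy. For the last statement, restrict $\varphi$ to a generic line through a point with $k=0$ and all $k_i\ne0$.
\end{proof}

\begin{lemma}\label{basic}
An odd higher symmetry has $A\neq0$ and $[A,M(V)]=0$, and it is determined by $n$ and $A$. If \eqref{pde} is reflection invariant, every higher symmetry is odd.
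\end{lemma}

\begin{proof}
Suppose $G$ is either odd or even, and let $G_m$ be its first nonzero symbol. Then $G_{m+1}=0$, and the coefficient of $\varepsilon_1\cdots\varepsilon_m$ in \eqref{comm} is $\Lambda_MG_m=0$. By Lemma~\ref{key}, $m=1$, and the equation then reads $[A,M]=0$. This excludes even symmetries, and odd ones with $A=0$. Uniqueness follows by taking differences. Under reflection invariance the odd and even parts of $G$ satisfy \eqref{det} separately, so the even part vanishes.
\end{proof}

For odd $G$, the quadratic and cubic coefficients of \eqref{comm} are
\begin{align}
G_3(v,u_2,u_3)\big|_{k_1=0}+\Delta K_2(u_2,u_3)&=0,\label{quad}\\
\Lambda_MG_3+\Delta K_3&=0.\label{cubic}
\end{align}
No further coefficients will be needed. Note that $\Delta$ commutes with $\Lambda_M$, by Lemma~\ref{basic}.

\subsection{Locating the Poles}

Assume (a), and split the complexification of $E$ into eigenspaces $E_\alpha$ of $A$. A trilinear map splits into blocks $E_{\alpha_1}\times E_{\alpha_2}\times E_{\alpha_3}\to E_{\alpha_0}$. Each $\Lambda_M$ preserves the blocks, and $\Delta$ acts on a block as multiplication by
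\[
\delta=\alpha_0k^n-\alpha_1k_1^n-\alpha_2k_2^n-\alpha_3k_3^n .
\]
Since $n\ge2$ and $\alpha_0\ne0$, this polynomial does not vanish identically on $k_1=0$. So $g=\Delta^{-1}G_3$ is a rational function, homogeneous of degree $-2$, which can be restricted to $k_1=0$.

By \eqref{quad}, $K_2(u_2,u_3)=-g(v,u_2,u_3)|_{k_1=0}$, which is linear in $v$. In view of \eqref{Km}, $X_bX_cV=(X_bM)c$ is then linear in $V$. Thus \eqref{J2} holds for some real bilinear map $T$, not yet known to be symmetric. Equations \eqref{quad} and \eqref{cubic} become
\begin{gather}
g\big|_{k_1=0}=-\frac{k_3T(u_1,u_2)u_3+k_2T(u_1,u_3)u_2}{k_2k_3k_{23}},\label{soft}\\
\Lambda_Mg=-K_3=-\sum_{\pi\in S_3}\frac{T(Mu_{\pi1},u_{\pi2})u_{\pi3}}{k_{\pi1}(k_{\pi1}+k_{\pi2})k}.\label{hard}
\end{gather}
Neither equation contains $n$. The weight now enters only through the possible poles of $g$, and the next lemma removes this dependence.

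\begin{lemma}\label{poles}
The function $k_{12}k_{13}k_{23}\,g$ is a polynomial.
\end{lemma}

\begin{proof}
Take a block on which $g\ne0$, and write $g=r/d$ there in lowest terms, with $d$ a scalar polynomial. Then $d$ divides $\delta$, and $\deg r=\deg d-2\ge0$. In the projective plane of the $k_i$, let $P_i$ be the point $k=k_i=0$. Put $\sigma=(-1)^{n+1}$.

On the line $k=0$, in the chart $k_1=1$, we have
\[
-\delta=\alpha_1-\sigma\alpha_2(1+k_3)^n+\alpha_3k_3^n .
\]
Its derivative at $k_3=0$ is nonzero. So $k$ does not divide $\delta$. Moreover $\delta(P_3)=0$ exactly when $\alpha_1=\sigma\alpha_2$, and this zero is simple along the line. The same holds at $P_1,P_2$ with the indices permuted.

We claim that $d$ has no zero on $k=0$ other than the $P_i$. Suppose an irreducible factor $d_1$ vanishes at another point $P$ of this line. None of the $k_i$ or $k_{ij}$ vanishes at $P$, and $d_1$ is not a multiple of $k$. Hence $K_3$ is finite at a generic point of the curve $d_1=0$. By \eqref{hard}, $\Lambda_Mr=-d\,K_3$ vanishes on this curve. Lemma~\ref{key}, applied to a parametrized branch through $P$, shows that $r$ vanishes on the curve. This contradicts the choice of lowest terms.

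It follows that $\deg d$ is at most the number of points $P_i$ where $\delta$ vanishes. There are thus at least two such points, and after relabeling we have $\alpha_1=\alpha_3=\sigma\alpha_2$. Next, by Lemma~\ref{key} and \eqref{hard}, $K_3$ is nonzero on the block for some $v$. Since $T(V,b)=X_bM$ commutes with $A$, this forces $\alpha_0\in\{\alpha_1,\alpha_2,\alpha_3\}$. Two cases remain.

\emph{Case $\alpha_0=\alpha_1$.} Then $\delta$ is divisible by $k_{12}k_{13}k_{23}$ for odd $n$, and by $k_{12}k_{23}$ for even $n$. These linear factors account for all the zeros of $\delta|_{k=0}$ at the $P_i$, because those zeros are simple. Every irreducible factor of $d$ meets the line $k=0$, necessarily at some $P_i$. Hence $d$ divides $k_{12}k_{13}k_{23}$.

\emph{Case $\alpha_0=-\alpha_1$, with $n$ even.} Then $\delta=-\alpha_1(k^n+k_1^n-k_2^n+k_3^n)$ and $\delta(P_2)\ne0$. So $\deg d=2$ and $r$ is a nonzero constant. By \eqref{soft} and the symmetry of $g$, the restriction of $r/d$ to the line $k_2=0$ can have poles only where $k_1k_3k_{13}=0$. But $\delta\neq0$ at these three points. So the binary quadratic form $d|_{k_2=0}$ has no zeros, which is impossible.
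\end{proof}

\subsection{Deriving the Jordan Identity}

By Lemma~\ref{poles}, $\ell=-k_{12}k_{13}k_{23}\,g$ is linear in $k_1,k_2,k_3$. By \eqref{soft}, its coefficient of $k_3$ is $T(u_1,u_2)u_3$. The symmetry of $g$ then gives $T(a,b)=T(b,a)$ and
\begin{equation}\label{ell}
\ell=k_1T(u_2,u_3)u_1+k_2T(u_1,u_3)u_2+k_3T(u_1,u_2)u_3 .
\end{equation}
Define $\{a,b,c\}$ by \eqref{recover}. It is symmetric in $a,c$, and $T(a,b)=L(a,b)+L(b,a)$.

Multiply \eqref{hard} by $k_{12}k_{13}k_{23}$ and set $(k_1,k_2,k_3)=(1,-1,1)$. The right side vanishes, since $k_{12}=k_{23}=0$ and each denominator contains only one $k_{ij}$. At this point $\ell=2\{u_1,u_2,u_3\}$ and $k=1$. So $\Lambda_M\ell=0$ is exactly \eqref{J1}.

It remains to prove \eqref{jordan}. Applying $X_b$ to \eqref{J1} shows that $T(V,b)$ satisfies \eqref{J1} in place of $M$. As $\Omega$ is open, every $T(a,b)$ does so. Now put $Y=[X_a,X_b]$ and $B=B(a,b)$. Equation \eqref{J1} says that $[M,L(a,b)]=L(Ma,b)-L(a,Mb)$. Together with \eqref{J2}, this gives
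\begin{equation}\label{Y}
YV=T(V,a)b-T(V,b)a=-BV,\qquad YM=T(Ma,b)-T(Mb,a)=[M,B].
\end{equation}
Therefore $[Y,X_c]V=[M,B]c+BMc=MBc$, that is, $[Y,X_c]=X_{Bc}$. Applying this identity of vector fields to the function $M$ yields
\[
[B,T(V,c)]=T(BV,c)+T(V,Bc).
\]
By \eqref{recover}, $B$ is a derivation of the triple product. Finally, $L(a,b)=\frac12(T(a,b)+B)$ and $L(b,a)=\frac12(T(a,b)-B)$. So adding the derivation rule for $B$ to \eqref{J1} for $T(a,b)$ gives \eqref{jordan}. This proves (b).

\section{Lie Algebra Interpretations}\label{lie}

We now show that a system of Jordan type describes motion along orbits of a symmetric pair. This yields Theorems~\ref{all} and~\ref{orbit} and completes Theorem~\ref{main}.

\subsection{Orbits and the Lax pair}

Recall the Tits--Kantor--Koecher Lie algebra $\g=E^+\oplus\g_0\oplus E^-$ of a Jordan triple system \cite{Me}. Here $E^\pm$ are abelian copies of $E$, and $\g_0$ is the Lie algebra of pairs of matrices $(P_+,P_-)$ with
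\[
P_\pm\{a,b,c\}=\{P_\pm a,b,c\}+\{a,P_\mp b,c\}+\{a,b,P_\pm c\}.
\]
The remaining brackets are
\[
[(P_+,P_-),a^\pm]=(P_\pm a)^\pm,\qquad [a^+,b^-]=(L(a,b),-L(b,a)).
\]
Interchanging $+$ and $-$ defines an involutive automorphism $\theta$. We write
\[
\hat a=a^++a^-,\qquad \check a=a^+-a^-,\qquad \underline P=(P,-P),\qquad \e=\underline I .
\]
The subspace $\g'=E^+\oplus[E^+,E^-]\oplus E^-$ is an ideal. Its $\theta$-even part $\mathfrak k$ is spanned by the elements $\hat a$ and $[\hat a,\hat b]=(B(a,b),B(a,b))$. The $\theta$-odd elements of $\g$ are the $h=\underline M+\check V$ with $M$ satisfying \eqref{J1}, and
\begin{equation}\label{action}
[h,\hat u]=\underline{T(V,u)}+(Mu)^\vee,\qquad [h,(B,B)]=\underline{[M,B]}-(BV)^\vee ,
\end{equation}
where $a^\vee=\check a$.

Condition \eqref{J2} therefore says that the graph $h(V)=\underline{M(V)}+\check V$ satisfies $X_uh=[h,\hat u]$. Equivalently, the graph is tangent to the vector fields $[h,\hat u]$, and hence to the whole action of $\mathfrak k$. Since $[\e,h]=\hat V$, system \eqref{pde} is equivalent to $[\mathcal L,\mathcal T]=0$ for
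\begin{equation}\label{lax}
\mathcal L=D_x+\hat U+\lambda\e,\qquad \mathcal T=D_t+\lambda^{-1}h(U_t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{orbit}]
Let $h_0=\underline{M_0}+\check V_0$. As $M_0$ is invertible, the vectors $[h_0,\hat u]$ form a space that projects isomorphically onto the $V$-space. So a solution graph through $h_0$ must be the local $\mathfrak k$-orbit. That orbit is a graph exactly when all $[h_0,(B,B)]$ lie in this space, and by \eqref{action} this is condition \eqref{initial}.

For $h_0=\e$, note that $\g_0$ centralizes $\e$. So each point of the local orbit has the form
\[
\exp(-\ad Z^-)\exp(-\ad V^+)\,\e=V^++\e+[V^+,Z^-]-\bigl(Z+\tfrac12\{Z,V,Z\}\bigr)^-
\]
with $V,Z$ small. Equating this to $\underline M+\check V$ gives \eqref{explicit}.
\end{proof}

\subsection{The hierarchy}

Let \eqref{pde} be of Jordan type, and let $A$ satisfy the conditions of Theorem~\ref{all}. Then $\zeta=(\sigma A,-A)$, with $\sigma=(-1)^{n+1}$, lies in $\g_0$. It commutes with $\e$, with $[E^+,E^-]$ and with every $\underline{M(V)}$, and $\theta\zeta=(-1)^n\zeta$.

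We use the formal diagonalization of \cite{DS}. Because $\ad\e$ is invertible on $E^+\oplus E^-$, there is a unique series $\psi=\sum_{j\ge1}\lambda^{-j}\psi_j$, with values in $E^+\oplus E^-$, such that
\[
\exp(-\ad\psi)\mathcal L-D_x-\lambda\e
\]
takes values in $[E^+,E^-]$. Indeed, the coefficient of $\lambda^{-j}$ determines $\psi_{j+1}$. Each $\psi_j$ is a differential polynomial in $U$ of degree $j$, and $\psi_1=-\check U$.

The series $R=\exp(\ad\psi)\zeta=\sum_{j\ge0}\lambda^{-j}R_j$ commutes with $\mathcal L$, so
\begin{equation}\label{rec}
D_xR_j+[\hat U,R_j]+[\e,R_{j+1}]=0,\qquad R_0=\zeta,\quad R_1=[\zeta,\check U].
\end{equation}
For $j\ge1$, $R_j$ lies in $\g'$. By uniqueness, $\psi$ is unchanged by $\theta$ combined with $\lambda\to-\lambda$. Hence $\theta R_j=(-1)^{n-j}R_j$, and in particular $R_n\in\mathfrak k$. In the same way, the automorphism equal to $-1$ on $E^\pm$ and $1$ on $\g_0$ shows that the $E^\pm$ components of $R$ are odd in $U$. Thus
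\[
\hat G=-[\e,R_{n+1}]=D_xR_n+[\hat U,R_n]
\]
defines an odd differential polynomial $G$ of degree $n+1$. By \eqref{rec}, its linear part is $AU_{nx}$.

To verify \eqref{det}, consider $S=[\mathcal T,R]$. Its coefficients $S_j=D_tR_j+[h,R_{j-1}]$ have degree $j-1$. They satisfy the recursion in \eqref{rec}, since $[\mathcal L,S]=0$. We have $S_1=[\zeta,\check V]+[h,\zeta]=0$. If $j\ge2$ and $S_{j-1}=0$, then $[\e,S_j]=0$, so $S_j\in\g_0$. The $\g_0$ component of the next equation is $D_xS_j=0$, which forces $S_j=0$ because its degree is positive. Hence $S=0$.

Put $H=[h,R_n]$ and $W=D_tG$. From $S_{n+1}=0$ we get $\hat W=[\e,H]$. Since $R_n\in\mathfrak k$, the vector $H$ is tangent to the graph, so $H=\underline{M'[W]}+\check W$. From $D_xh=[h,\hat U]$ and the Jacobi identity,
\[
D_xH=[H,\hat U]+[h,\hat G].
\]
The $E^+$ component of this equation is \eqref{det}. So the conditions in Theorem~\ref{all} are sufficient.

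Taking $A=I$ proves (b)$\Rightarrow$(c) in Theorem~\ref{main}, and (c)$\Rightarrow$(a) is immediate. For $n=3$ and $A=I$ we have $\Delta=3k_{12}k_{13}k_{23}$, so $G_3=-3\ell$, which gives \eqref{mkdv}.

For necessity in Theorem~\ref{all}, apply Section~\ref{necessity} to the symmetry \eqref{mkdv}. It shows that $g=-\ell/(k_{12}k_{13}k_{23})$ satisfies \eqref{hard}. For any odd higher symmetry, \eqref{cubic} then gives $\Lambda_M(G_3-\Delta g)=0$. So $G_3=\Delta g$ by Lemma~\ref{key}, and $\Delta\ell$ must vanish on $k_{12}=0$. Let $A_i$ denote the action of $A$ on the argument $u_i$, and $A_0$ its action on the value. The condition reads
\[
\bigl(k_3^n(A_0-A_3)-k_1^n(A_1-\sigma A_2)\bigr)\bigl(k_3T(u_1,u_2)u_3+k_1B(u_1,u_2)u_3\bigr)=0 .
\]
The four monomials in $k_1,k_3$ are distinct for $n\ge2$. Hence $A_0-A_3$ and $A_1-\sigma A_2$ annihilate both $T(u_1,u_2)u_3$ and $B(u_1,u_2)u_3$, and so also $\{u_1,u_2,u_3\}$. By the symmetry of the product, this is \eqref{centroid}. Lemma~\ref{basic} supplies the remaining statements.

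\section{Invariant Vector Equations}

In Theorems~\ref{real} and~\ref{complex} the group contains $-I$ and acts irreducibly. So any invariant $M\not\equiv0$ is nondegenerate, and any invariant higher symmetry satisfies (a). Conversely, the symmetries in (c) are invariant, by uniqueness. The task is therefore to find the invariant systems of Jordan type. Their triple products are invariant as well.

\subsection{The real case}

For $M=qI+pVV^\T$, put $\rho=q+ps$. Then $X_us=2\rho\sprod Vu$, and
\[
X_uM=2(\rho p'+p^2)\sprod Vu VV^\T+pq\,(uV^\T+Vu^\T)+2\rho q'\sprod Vu I .
\]
An invariant symmetric $T$ has the form $T(V,u)=\beta(uV^\T+Vu^\T)+2\mu\sprod Vu I$. For $N\ge2$, condition \eqref{J2} is therefore equivalent to
\[
pq=\beta,\qquad \rho q'=\mu,\qquad \rho p'=-p^2 .
\]
Applying $\rho\,d/ds$ to the first equation gives $p(\mu-\beta)=0$. There are three cases.
\begin{itemize}
\item If $\beta\ne0$, then $\mu=\beta$ and $(q-\beta s/q)'=0$. This is \eqref{R2}.
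\item If $\beta=0\ne\mu$, then $p=0$ and $qq'=\mu$. This is \eqref{R1}.
\item If $\beta=\mu=0$, then $q^2q'=0$, so $q$ is constant. Either $q\ne0$ and $p=0$, or $q=0$ and $p(sp)'=0$. These are the two zero type equations.
\end{itemize}
Conversely, the listed functions solve the three equations. The products for \eqref{R1} and \eqref{R2} are, respectively, the standard Jordan triple products
\[
\kappa\bigl(\sprod ab c+\sprod cb a-\sprod ac b\bigr),\qquad \kappa\bigl(\sprod ab c+\sprod cb a\bigr).
\]
Condition \eqref{J1} holds for scalar $M$ in the first case and for symmetric $M$ in the second. This proves Theorem~\ref{real}.

\subsection{The complex case}

\emph{The triple products.} Let $a_i=w_ir_i$ with $w_i\in\C$ and $r_i\in\R^N$. By the first fundamental theorem for $O(N)$, an invariant product symmetric in its outer arguments is
\[
\{a_1,a_2,a_3\}=f(w_1,w_2,w_3)\sprod{r_1}{r_2}r_3+f(w_3,w_2,w_1)\sprod{r_3}{r_2}r_1+\tilde f(w_1,w_2,w_3)\sprod{r_1}{r_3}r_2 .
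\]
Phase invariance requires
\[
f=f_1\bar w_1w_2w_3+f_2w_1\bar w_2w_3+f_3w_1w_2\bar w_3,\qquad
\tilde f=f_4(\bar w_1w_2w_3+w_1w_2\bar w_3)+f_5w_1\bar w_2w_3 ,
\]
with complex constants $f_i$. Apply \eqref{jordan} to $a_5$. For $N\ge3$ the fifteen expressions $\sprod{r_i}{r_j}\sprod{r_k}{r_l}r_m$ are linearly independent. The coefficients of $\sprod{r_1}{r_4}\sprod{r_2}{r_3}r_5$ and $\sprod{r_1}{r_4}\sprod{r_3}{r_5}r_2$ give
\begin{align*}
f(f(w_3,w_2,w_1),w_4,w_5)&=f(w_3,f(w_4,w_1,w_2),w_5),\\
\tilde f(w_1,w_2,\tilde f(w_3,w_4,w_5))&=-\tilde f(w_3,f(w_4,w_1,w_2),w_5).
\end{align*}
Comparing monomials in the first identity yields
\[
f_2^2=|f_2|^2,\qquad f_1(f_1-f_2)=f_3(f_3-f_2)=f_1f_3=0 .
\]
So $f_1,f_2,f_3$ are real. The second identity then yields
\[
f_4\bar f_5=f_4(f_4+f_2)=f_4(\bar f_4+f_1)=f_5(f_5+f_2)=f_5f_1=f_5(f_4+f_3)=0 .
\]
Hence a nonzero $(f_1,\ldots,f_5)$ is a real multiple of one of
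\[
(1,1,0,-1,0),\quad(1,1,0,0,0),\quad(0,1,0,0,0),\quad(0,1,1,0,0),\quad(0,1,0,0,-1).
\]
All five are standard Jordan triple products. The first is the product of \eqref{R1} on $\R^{2N}$. The next three are $\kappa(ab^*c+cb^*a)$ on the matrix spaces (ii)--(iv). The last is $\kappa(\sprod a{\bar b}c+\sprod c{\bar b}a-\sprod ac\bar b)$.

An invariant leading matrix is multiplication by a complex number. Only products (iii) and (v) are complex linear in their outer arguments, and these two are antilinear in the middle one. So \eqref{centroid} gives the count of symmetries in Theorem~\ref{complex}.

\emph{The form of $M$.} For each of the five products, $\operatorname{tr}T(a,b)$ is a nonzero multiple of the Euclidean inner product. When this trace form is nondegenerate, $\g'$ is semisimple \cite{Me}. Its derivations are then inner, so $\g_0=[E^+,E^-]$. Thus \eqref{J1} places $M(V)$ in the span of the $T(a,b)$. Also, by \eqref{Y}, $M$ is equivariant under every $B(a,b)$. We work on the open dense set where $V,\bar V$ are linearly independent and $\sprod VV\ne0$.

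\emph{Family (i).} Here $M=qI$, and \eqref{J2} integrates directly to \eqref{R1}.

\emph{Families (ii)--(iv).} Here
\[
T(V,u)w=\kappa(Vu^*+uV^*)w+\kappa w(u^*V+V^*u),
\]
so $Mw=Pw+wQ$ with $P,Q$ Hermitian. The function $M$ is equivariant under left multiplication by $\mathfrak{so}(2N)$ in (ii) and $\mathfrak u(N)$ in (iii), since these are spanned by the $B(a,b)$, and by $O(N)$ in (iv). Hence $P$ acts as a scalar on the orthogonal complement of the columns of $V$. Moving this scalar into $Q$, we obtain $P=V\tilde PV^*$, with $Q$ locally a function of $\Sigma=V^*V$. Condition \eqref{J2} splits into
\begin{equation}\label{PQ}
X_uP=\kappa(Vu^*+uV^*),\qquad X_uQ=\kappa(\xi+\xi^*),\qquad \xi=V^*u .
\end{equation}
No scalar can pass between these two equations, because both sides of the first vanish as forms on the complement.

For $\xi=0$ we have $X_uV=uQ$. Projecting the first equation of \eqref{PQ} onto the complement gives $Q\tilde P=\kappa I$. So $Mu=uQ+\kappa VQ^{-1}\xi$, and
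\[
X_u\Sigma=\xi Q+Q\xi^*+\kappa\Sigma Q^{-1}\xi+\kappa\xi^*Q^{-1}\Sigma .
\]
For $C=Q-\kappa\Sigma Q^{-1}$ it follows that
\begin{equation}\label{XC}
X_uC=\kappa[\xi^*Q^{-1},C].
\end{equation}
Since $X_uQ$ takes every Hermitian value, $\Sigma\mapsto Q$ is a local diffeomorphism. So $C$ is locally a function of $Q$, and it is locally constant once all $X_uC$ vanish.

For one column they vanish by \eqref{XC}. For two columns, take $\xi=J$, a nonzero skew $2\times2$ matrix. Then $X_uQ=0$, so $[JQ^{-1},C]=0$. As $CQ$ is symmetric, this says $CJ=JC^\T$. Thus $CJ$ is skew, $C$ is scalar, and again all $X_uC$ vanish. In each case $C=\gamma I$, which is \eqref{C1}.

\emph{Family (v).} With $a\wedge b=ab^\T-ba^\T$, $\xi=\sprod u{\bar V}$ and $\eta=\sprod uV$, we have
\[
T(V,u)=2\kappa(\re\xi)I+\kappa(u\wedge\bar V+V\wedge\bar u).
\]
So $M$ is a real scalar plus an imaginary skew matrix. Invariance under the stabilizer $O(N-2)$ of $V$ gives $M=qI+p\,V\wedge\bar V$. The real functions $p,q$ depend only on $s=\sprod V{\bar V}$ and $|z|^2$, where $z=\sprod VV$. Taking $\xi=\eta=0$ in \eqref{J2} gives $pq=\kappa$. For general $u$,
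\begin{equation}\label{Xq}
X_uq=2\kappa\re\xi,\qquad X_us=2\re\bigl((q+ps)\xi-p\bar z\eta\bigr),\qquad X_uz=2\bigl((q-ps)\eta+pz\xi\bigr).
\end{equation}
These formulas show that every $X_u$ annihilates
\[
C=q^2-2\kappa s+\kappa^2q^{-2}(s^2-|z|^2).
\]
The map $u\mapsto(X_uq,X_us)$ has rank two, so the $X_u$ span both directions in the space of invariants. Hence $C$ is locally constant, which is \eqref{C2}.

\emph{The converse.} Substitution verifies \eqref{J1} for each form of $M$ above. To check \eqref{J2}, regard $Q$ or $q$ as an independent variable, and define its derivative along $X_u$ by \eqref{PQ} or \eqref{Xq}. Our calculations of $X_uC$ show that these vector fields preserve the algebraic relation in \eqref{C1} or \eqref{C2}. Off a nowhere dense discriminant set, the implicit function theorem applies to that relation. So any smooth solution $Q(V)$ or $q(V)$ obeys the prescribed derivative formula. Differentiating $\kappa VQ^{-1}V^*$ or $\kappa q^{-1}V\wedge\bar V$ then gives the rest of \eqref{J2}. This proves Theorem~\ref{complex}.

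\subsection{Concluding remarks}

The restriction to polynomial symmetries is mild. Suppose $G(U,U_x,\ldots,V)$ solves \eqref{det} and is smooth near $U=U_x=\dots=0$. By scaling invariance, $G(\mu U,\mu^2U_x,\ldots,V)$ also solves \eqref{det}. Its Taylor coefficients in $\mu$ are homogeneous polynomial solutions, to which our results apply.

Oddness cannot be dropped from Theorem~\ref{main}. For the Tzitz\'eica equation $\phi_{tx}=e^\phi-e^{-2\phi}$, the variable $u=\phi_x$ satisfies a scalar equation \eqref{pde}, which inherits a symmetry of weight $5$ \cite{ZS}. Here $X_1M=e^\phi-4e^{-2\phi}$ is not proportional to $u_t$, so \eqref{J2} fails.

Two cases are left open: symmetries containing even terms, and reducible systems whose leading matrices are all singular or nondiagonalizable. Neither arises in the invariant classes of \cite[Theorem~3]{AW}.

\begin{thebibliography}{99}\small

\bibitem{A1} S.C. Anco, Hamiltonian flows of curves in $G/SO(N)$ and vector soliton equations of mKdV and sine-Gordon type, \emph{SIGMA} \textbf{2} (2006), 044.

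\bibitem{A2} S.C. Anco, Hamiltonian curve flows in Lie groups $G\subset U(N)$ and vector NLS, mKdV, sine-Gordon soliton equations, arXiv:nlin/0610075.

\bibitem{A3} S.C. Anco, Group-invariant soliton equations and bi-Hamiltonian geometric curve flows in Riemannian symmetric spaces, \emph{J. Geom. Phys.} \textbf{58} (2008), 1--37.

\bibitem{AW} S.C. Anco and T. Wolf, Some symmetry classifications of hyperbolic vector evolution equations, \emph{J. Nonlinear Math. Phys.} \textbf{12}, Suppl.~1 (2005), 13--31; arXiv:nlin/0412015.

\bibitem{AF} C. Athorne and A.P. Fordy, Generalised KdV and MKdV equations associated with symmetric spaces, \emph{J. Phys. A} \textbf{20} (1987), 1377--1386.

\bibitem{BPS} I. Bakas, Q.-H. Park and H.-J. Shin, Lagrangian formulation of symmetric space sine-Gordon models, \emph{Phys. Lett. B} \textbf{372} (1996), 45--52.

\bibitem{BSW} F. Beukers, J.A. Sanders and J.P. Wang, One symmetry does not imply integrability, \emph{J. Differential Equations} \textbf{146} (1998), 251--260.

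\bibitem{DS} V.G. Drinfel'd and V.V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, \emph{J. Soviet Math.} \textbf{30} (1985), 1975--2036.

\bibitem{FK} A.P. Fordy and P.P. Kulish, Nonlinear Schr\"odinger equations and simple Lie algebras, \emph{Comm. Math. Phys.} \textbf{89} (1983), 427--443.

\bibitem{MS} A.G. Meshkov and V.V. Sokolov, Vector hyperbolic equations on the sphere possessing integrable third-order symmetries, \emph{Lett. Math. Phys.} \textbf{104} (2014), 341--360.

\bibitem{Me} K. Meyberg, Jordan-Tripelsysteme und die Koecher-Konstruktion von Lie-Algebren, \emph{Math. Z.} \textbf{115} (1970), 58--78.

\bibitem{MN} A.V. Mikhailov and V.S. Novikov, Perturbative symmetry approach, \emph{J. Phys. A} \textbf{35} (2002), 4775--4790.

\bibitem{MNW} A.V. Mikhailov, V. Novikov and J.P. Wang, Global results on the classification of two-component integrable evolutionary systems, arXiv:2606.25802.

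\bibitem{SW} J.A. Sanders and J.P. Wang, On the integrability of homogeneous scalar evolution equations, \emph{J. Differential Equations} \textbf{147} (1998), 410--434.

\bibitem{SS} I.P. Shestakov and V.V. Sokolov, Multi-component generalizations of mKdV equation and nonassociative algebraic structures, \emph{J. Algebra Appl.} \textbf{20} (2021), no.~4; arXiv:1905.01016.

\bibitem{Sv} S.I. Svinolupov, Jordan algebras and integrable systems, \emph{Funct. Anal. Appl.} \textbf{27} (1993), 257--265.

\bibitem{ZS} A.V. Zhiber and A.B. Shabat, Klein--Gordon equations with a nontrivial group, \emph{Soviet Phys. Dokl.} \textbf{24} (1979), 607--609.

\end{thebibliography}

\end{document}
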